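\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathfrak{X}}
\newcommand{\Z}{\mathcal{Z}^\circ}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}

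\begin{document}

\title[]{A Short Proof for the Abstract Martingale Problem Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martingale problem, limit theorems, weak-strong convergence, stable convergence, continuous mapping theorem, disintegration}

\begin{abstract}
Criens, Pfaffelhuber and Schmidt gave two criteria for a weak-strong limit of stochastic processes to solve an abstract martingale problem. We obtain both, in full generality, from one short argument. It includes a proof of the underlying continuous mapping theorem of Jacod and M\'emin, for which we use a single regular conditional distribution and no measurable projection or compactness theorem. Uniform integrability is needed only at fixed times.
\end{abstract}

\maketitle
\frenchspacing
\tableofcontents

\section{Introduction}

A limit theorem for stochastic processes usually has two parts: one shows that accumulation points exist, and one identifies them. This note concerns the second part. Since the work of Stroock and Varadhan \cite{SV} on diffusions, a standard way to identify a limit has been to show that it turns certain test processes into martingales. This \emph{martingale problem method} was developed for Markov processes by Ethier and Kurtz \cite{EK} and for semimartingales by Jacod and Shiryaev \cite{JS}.

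Criens, Pfaffelhuber and Schmidt \cite{CPS} brought the method into an abstract form. They admit any Polish path space and any family of right-continuous adapted test processes. Moreover, they adjoin a control variable to the path and work with \emph{weak-strong convergence}, as studied by Sch\"al \cite{Schal} and by Jacod and M\'emin \cite{JM}. As a result, the test processes have to be continuous only for a frozen control, and only relative to a set of paths that may depend on the control. This is what makes fixed times of discontinuity tractable.

The main results of \cite{CPS} are its Theorems 2.28 and 2.34. The first imposes integrability conditions on the test processes, the second on approximating martingales. Both proofs quote a continuous mapping theorem from \cite{JM}, which carries the measure-theoretic difficulty, see Section~\ref{sec: JM}. In addition, both transfer uniform integrability over a time interval to the limit, and the second requires a separate truncation argument.

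Our purpose is to give a short proof of these results which relies on textbook probability only. We simplify (i) the proof of the mapping theorem, (ii) the passage to the limit, and (iii) the extension from a dense set of times to all times.

Concerning (i), consider a measurable set $G$ in the product of the control space and the path space, and suppose that its sections $G_u$ are open. Then $G$ is a countable union of rectangles $\{u \colon B \subset G_u\} \times B$, where $B$ runs through a base of open balls. The obstacle is that $\{u \colon B \subset G_u\}$ is the complement of a projection and need not be measurable. We enlarge this set by asking for $B \subset G_u$ only up to a null set of a suitable conditional distribution. The enlarged set is automatically measurable, and the enlarged rectangle leaves $G$ only on a null set. The classical proof of the Portmanteau inequality then applies.

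Concerning (ii), we use the mapping theorem as a statement on convergence in law of scalar random variables. By Slutsky's theorem, the two results of \cite{CPS} become special cases of a single one, Theorem~\ref{theo: main} below. Concerning (iii), once the martingale identity is known on a dense set of times, the limit process consists there, on each bounded interval, of conditional expectations of one integrable random variable. Hence, it is uniformly integrable and nothing has to be transferred.

The note is organized as follows. Section~\ref{sec: main} contains the definitions, the mapping theorem and the main result, with complete proofs. In Section~\ref{sec: relation} we read off the two theorems of \cite{CPS} and compare our argument with earlier ones.

\medskip\noindent
The following conventions are used throughout:
\begin{enumerate}
\item[-] The space $\oR \triangleq [-\infty,\infty]$ carries the metric $\rho(a,b) \triangleq |\arctan a - \arctan b|$, and $0 \cdot (\pm\infty) \triangleq 0$. When subtracting an integrable random variable, we disregard the null set on which it is infinite.
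\item[-] A null set is a subset of a measurable set of measure zero.
\item[-] For $G \subset U \times F$ and $u \in U$ we write $G_u \triangleq \{x \in F \colon (u,x) \in G\}$.
\item[-] Numbered references to \cite{CPS} are to the arXiv version of August 2021.
\end{enumerate}

\section{A Short Route to the Martingale Problem Method} \label{sec: main}

\subsection{Abstract Martingale Problems}

All definitions in this section follow \cite{CPS}. Fix a filtered space $(\Omega,\cF,(\cF_t)_{t\ge0})$ and a family $\Y$ of right-continuous adapted processes with values in $\oR$. The filtration need not be complete or right-continuous.

\begin{definition}
A probability measure $P$ on $(\Omega,\cF)$ \emph{solves the martingale problem $\Y$}, in symbols $P \in \cM(\Y)$, if each $Y \in \Y$ is a $P$-martingale for $(\cF_t)_{t\ge0}$.
\end{definition}

\subsection{Weak-Strong Convergence} \label{sec: ws}

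Let $(U,\cU)$ be an arbitrary measurable space, let $F$ be a Polish space with metric $d$, and put $(S,\cS) \triangleq (U\times F, \cU\otimes\mathcal{B}(F))$. By $C_S$ we denote the set of bounded measurable $f \colon S \to \R$ for which $f(u,\cdot)$ is continuous for all $u \in U$. Let $Q,Q^1,Q^2,\dots$ be probability measures on $(S,\cS)$.

\begin{definition}
We write $Q^n \to_{ws} Q$, and speak of \emph{weak-strong convergence}, if $E^{Q^n}[f] \to E^Q[f]$ for every $f \in C_S$.
\end{definition}

\begin{definition} \label{def: cont}
A measurable function $g \colon S \to \oR$ is \emph{$(Q^n,Q)$-continuous} if there is an $A \in \cS$ with $Q^n(A) \to 1$ and $Q(A)=1$ such that, for $Q$-almost all $(u,x) \in A$, the restriction of $g(u,\cdot)$ to $A_u$ is continuous at $x$.
\end{definition}

We need the existence of regular conditional distributions on Polish spaces, in the following form. It requires no hypothesis on $(U,\cU)$.

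\begin{theorem}[Theorems 6.3 and 6.4 in \cite{Kal}] \label{theo: disint}
Let $R$ be a probability measure on $(S,\cS)$ with $U$-marginal $\mu$. There is a probability kernel $K$ from $U$ to $F$ such that, for every $N \in \cS$, the map $u \mapsto K(u,N_u)$ is $\cU$-measurable and $R(N) = \int K(u,N_u)\,\mu(du)$.
\end{theorem}

The next lemma is the key step.

\begin{lemma} \label{lem: key}
Suppose that $Q^n \to_{ws} Q$. Let $C,G \in \cS$ be such that $C_u$ lies in the interior of $G_u$ for every $u \in U$. Then, $Q(C) \le \liminf_{n\to\infty} Q^n(G)$.
\end{lemma}

\begin{proof}
Let $B_j = \{x \colon d(x,x_j)<r_j\}$, $j \in \N$, be a base of the topology of $F$. Take $\mu$ and $K$ from Theorem~\ref{theo: disint} for $R \triangleq \sum_{n\ge1} 2^{-n}Q^n$, and set
\[
H_j \triangleq \big\{u \in U \colon K(u,B_j\setminus G_u)=0\big\} \in \cU, \qquad O \triangleq \bigcup_{j\in\N} H_j\times B_j.
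\]
If $(u,x) \in C$, then $x \in B_j \subset G_u$ for some $j$, and so $u \in H_j$. Thus, $C \subset O$. Moreover,
\[
R(O\setminus G) \le \sum_{j\in\N} \int_{H_j} K(u,B_j\setminus G_u)\,\mu(du) = 0,
\]
so that $Q^n(O) \le Q^n(G)$ for all $n$. Finally, the functions
\[
f_m(u,x) \triangleq \max_{j\le m}\ \1_{H_j}(u) \min\big\{1,\, m\,(r_j-d(x,x_j))^+\big\}
\]
belong to $C_S$ and increase to $\1_O$. Consequently,
\[
Q(C) \le Q(O) = \lim_{m\to\infty}E^Q[f_m] = \lim_{m\to\infty}\lim_{n\to\infty} E^{Q^n}[f_m] \le \liminf_{n\to\infty} Q^n(G). \qedhere
\]
\end{proof}

Recall that probability measures $\nu_n$ on a metric space converge weakly to $\nu$ if and only if $\nu(V) \le \liminf_n \nu_n(V)$ for all open $V$, see \cite[Theorem 2.1]{Bil}. This turns Lemma~\ref{lem: key} into the mapping theorem.

\begin{proposition} \label{prop: CMT}
If $Q^n \to_{ws} Q$ and $g \colon S \to \oR$ is $(Q^n,Q)$-continuous, then $Q^n\circ g^{-1} \to Q\circ g^{-1}$ weakly.
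\end{proposition}

\begin{proof}
Take $A$ as in Definition~\ref{def: cont}, and a measurable $A' \subset A$ with $Q(A')=1$ at all of whose points the stated continuity holds. For open $V \subset \oR$, put
\[
C \triangleq A' \cap \{g \in V\}, \qquad G \triangleq A^c \cup \{g \in V\}.
\]
If $(u,x) \in C$, then $x$ has a neighborhood $W$ in $F$ such that $g(u,y) \in V$ for all $y \in W \cap A_u$. This says that $W \subset G_u$. Hence, Lemma~\ref{lem: key} and $Q^n(A^c) \to 0$ give
\[
Q(g \in V) = Q(C) \le \liminf_{n\to\infty} Q^n(G) = \liminf_{n\to\infty} Q^n(g \in V). \qedhere
\]
\end{proof}

\subsection{Identifying Weak-Strong Limits}

\subsubsection{The Setting}

\begin{assumption} \label{ass}
We are given a probability measure $P$ on $(\Omega,\cF)$ and a measurable map $(L,X) \colon \Omega \to S$, whose law is $Q$. For each $n \in \N$, we are given a filtered probability space $\B^n = (\Omega^n,\cF^n,(\cF^n_t)_{t\ge0},P^n)$ and a measurable map $(L^n,X^n) \colon \Omega^n \to S$, whose law is $Q^n$.
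\end{assumption}

This covers \cite[Assumptions 2.21 and 2.27]{CPS}, where $L$ and $L^n$ are the controls and $X$ and $X^n$ are processes with paths in $F$.

\begin{definition} \label{def: det}
A family $\Z = \{\Z_s, s \in \R_+\}$ of sets of bounded measurable functions $S \to \R$ is a \emph{determining set} for $\Y$ if the following holds for all probability measures $P'$ on $(\Omega,\cF)$, all $Y \in \Y$ and all $s<t$ with $Y_s,Y_t \in L^1(P')$:
\[
E^{P'}\big[(Y_t-Y_s)Z(L,X)\big]=0 \text{ for all } Z \in \Z_s \quad\Longrightarrow\quad E^{P'}[Y_t|\cF_s]=Y_s \ \ P'\text{-a.s.}
\]
\end{definition}

\begin{definition}
A \emph{canonical version} of $Y \in \Y$ is a family $(Y^\circ_t)_{t\ge0}$ of measurable functions $S \to \oR$ with $Y_t = Y^\circ_t(L,X)$ for all $t \ge 0$.
\end{definition}

\subsubsection{The Result}

\begin{theorem} \label{theo: main}
Let Assumption~\ref{ass} hold and let $D$ be a dense subset of $\R_+$. Suppose that
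\begin{enumerate}
\item[\textup{(A1)}] $Q^n \to_{ws} Q$;
\item[\textup{(A2)}] $\Z$ is a determining set for $\Y$.
\end{enumerate}
Suppose further that for each $Y \in \Y$ there are a canonical version $(Y^\circ_t)_{t\ge0}$ and random variables $(Y^n_t)_{t\in D}$ on $\B^n$, $n \in \N$, such that for all $s \le t$ in $D$:
\begin{enumerate}
\item[\textup{(B1)}] $Y^\circ_t$ and the products $Y^\circ_t Z$, $Z \in \Z_s$, are $(Q^n,Q)$-continuous;
\item[\textup{(B2)}] $\{Y^n_t \colon n \in \N\}$ is uniformly integrable and $Y^n_t - Y^\circ_t(L^n,X^n) \to 0$ in probability;
\item[\textup{(B3)}] $E^{P^n}[(Y^n_t-Y^n_s)Z(L^n,X^n)] \to 0$ for every $Z \in \Z_s$.
\end{enumerate}
Then, $P \in \cM(\Y)$.
\end{theorem}

The proof uses a standard fact on convergence of means. We indicate why infinite values do no harm.

\begin{lemma} \label{lem: means}
For each $n$, let $\xi_n$ and $\eta_n$ be $\oR$-valued random variables on $\B^n$. If $\xi_n \to \xi$ in law, $\{\eta_n \colon n \in \N\}$ is uniformly integrable and $\eta_n-\xi_n \to 0$ in probability, then $\xi$ is integrable and $E^{P^n}[\eta_n] \to E[\xi]$.
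\end{lemma}

\begin{proof}
As $\rho(\xi_n,\eta_n) \le |\xi_n-\eta_n|$, Slutsky's theorem \cite[Theorem 3.1]{Bil} yields $\eta_n \to \xi$ in law. Hence, $E|\xi| \le \liminf_n E^{P^n}|\eta_n| < \infty$, and the convergence takes place in $\R$. For uniformly integrable real random variables, convergence in law implies convergence of the means \cite[Theorem 3.5]{Bil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
Fix $Y \in \Y$.

\emph{Step 1: Times in $D$.} Take $s<t$ in $D$, $r \in \{s,t\}$ and $Z \in \Z_s \cup \{1\}$. By (A1), (B1) and Proposition~\ref{prop: CMT},
\[
\xi_n \triangleq (Y^\circ_r Z)(L^n,X^n) \to Y_r Z(L,X) \quad\text{in law}.
\]
Since $Z$ is bounded, (B2) allows us to apply Lemma~\ref{lem: means} with $\eta_n \triangleq Y^n_r Z(L^n,X^n)$. The choice $Z=1$ shows that $Y_s,Y_t \in L^1(P)$. For $Z \in \Z_s$, we obtain from (B3) that
\[
E^P\big[(Y_t-Y_s)Z(L,X)\big] = \lim_{n\to\infty} E^{P^n}\big[(Y^n_t-Y^n_s)Z(L^n,X^n)\big] = 0.
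\]
By (A2), $Y_s = E^P[Y_t|\cF_s]$ almost surely.

\emph{Step 2: Arbitrary times.} Take $T \in D$ and any $s \in [0,T)$, and choose $s_k \in D \cap (s,T)$ with $s_k \searrow s$. By Step 1, the random variables $Y_{s_k} = E^P[Y_T|\cF_{s_k}]$ are conditional expectations of one integrable random variable, and so they are uniformly integrable. By right-continuity they converge to $Y_s$ pointwise, and hence in $L^1(P)$. As $Y_s$ is $\cF_s$-measurable,
\[
E^P[Y_T|\cF_s] = E^P[Y_{s_k}|\cF_s] \to Y_s \quad\text{in } L^1(P).
\]
Thus, $Y_s = E^P[Y_T|\cF_s]$ almost surely, for every $s<T$. Since $D$ is unbounded, $Y$ is a $P$-martingale.
\end{proof}

\begin{remark}
Step 1 treats each pair $s<t$ separately, and Step 2 does not involve the approximating sequence. Therefore, the random variables $Y^n_s$ and $Y^n_t$ may be chosen anew for each pair. In particular, they may come from martingales whose localization depends on a time horizon.
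\end{remark}

\section{Relation to Earlier Results} \label{sec: relation}

\subsection{The Two Theorems of Criens, Pfaffelhuber and Schmidt}

Both theorems follow by choosing the random variables $Y^n_t$. In this section, Assumption~\ref{ass}, (A1) and (A2) are in force, and $D \subset \R_+$ is dense.

\begin{corollary}[Theorem 2.28 in \cite{CPS}] \label{coro: one}
Suppose that each $Y \in \Y$ has a canonical version such that, for all $s \le t$ in $D$, condition \textup{(B1)} holds, the family
\[
\big\{Y^\circ_r(L^n,X^n) \colon r \in D\cap[0,t],\ n \in \N\big\}
\]
is uniformly integrable, and
\[
E^{P^n}\big[\big(Y^\circ_t(L^n,X^n)-Y^\circ_s(L^n,X^n)\big)Z(L^n,X^n)\big] \to 0, \qquad Z \in \Z_s.
\]
Then, $P \in \cM(\Y)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theo: main} with $Y^n_t \triangleq Y^\circ_t(L^n,X^n)$.
\end{proof}

\begin{corollary}[Theorem 2.34 in \cite{CPS}] \label{coro: two}
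Suppose that $Z(L^n,X^n)$ is $\cF^n_s$-measurable for all $n \in \N$, $s \in D$ and $Z \in \Z_s$. Suppose also that for each $Y \in \Y$ there are a canonical version and martingales $Y^n$ on $\B^n$ such that, for all $s \le t$ in $D$, condition \textup{(B1)} holds, the family $\{Y^n_r \colon r \in D\cap[0,t],\ n \in \N\}$ is uniformly integrable, and
\[
P^n\big(|Y^n_t-Y^\circ_t(L^n,X^n)| \ge \varepsilon\big) \to 0, \qquad \varepsilon>0.
\]
Then, $P \in \cM(\Y)$.
\end{corollary}

\begin{proof}
Condition (B2) is part of the hypothesis, and the expectation in (B3) vanishes for every $n$ by the martingale property. Apply Theorem~\ref{theo: main}.
\end{proof}

In both corollaries, uniform integrability was used for one time at a time. Taking $U$ to be a singleton and $A=S$ gives the versions for ordinary weak convergence, \cite[Corollaries 2.31 and 2.35]{CPS}.

The outline of Step 1, passing to the limit in a tested martingale identity, is the classical one from \cite{SV,EK}, and it is also the outline of \cite{CPS}. For the use of approximating martingales, see \cite[Section IX.1]{JS}. Step 2 is a standard argument for closed martingales. Compared with \cite{CPS}, we dispense with the two transfers of uniform integrability, with the criterion \cite[Lemma IX.1.11]{JS} on which they rest, and with the four-term truncation estimate in the proof of the second theorem.

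\subsection{The Mapping Theorem of Jacod and M\'emin} \label{sec: JM}

The statements in Section~\ref{sec: ws} are essentially due to Jacod and M\'emin, and our contribution there is the proof. With $C=G$, and after taking complements, Lemma~\ref{lem: key} says that $\limsup_n Q^n(N) \le Q(N)$ for every $N \in \cS$ with closed sections. Proposition~\ref{prop: CMT} and Lemma~\ref{lem: means} show that $E^{Q^n}[g] \to E^Q[g]$ whenever $g$ is $(Q^n,Q)$-continuous and uniformly integrable under $(Q^n)_{n\in\N}$. These are \cite[Proposition 2.11 and Theorem 2.16]{JM}, in the form in which they are quoted in \cite{CPS}. The compactness criteria for weak-strong convergence, which \cite{CPS} uses in applications to verify (A1), play no role in the main theorems and are not treated here.

The mapping theorem has to be counted as part of any proof of Corollary~\ref{coro: one}, because the corollary contains it. Indeed, let $Q^n \to_{ws} Q$, let $g$ be bounded and $(Q^n,Q)$-continuous, and pass to a subsequence along which $E^{Q^n}[g]$ converges to some $c$. Take $(\Omega,\cF,P)=(S,\cS,Q)$ and let $(L,X)$ be the identity. Let $\cF_t$ be trivial for $t<1$ and equal to $\cS$ for $t \ge 1$, and let $\Y$ consist of the process $Y_t \triangleq (g-c)\1_{\{t\ge1\}}$. Then $\Z_s \triangleq \{1\}$ defines a determining set, and the corollary yields $c=E^Q[g]$.

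The proofs we know for results like Lemma~\ref{lem: key} follow one of two routes. The first approximates semicontinuous integrands by elements of $C_S$, using rectangles or Lipschitz envelopes, and obtains their measurability from the measurable projection theorem after completing $\cU$. We refer to \cite{CRV,HL} for this approach to Young measures and stable convergence. The second route is Balder's \cite{Bal00,Bal01}. It uses Koml\'os' theorem to extract subsequences whose conditional distributions converge weakly almost everywhere in the Ces\`aro sense, and then argues for each value of the control separately.

Our proof takes the rectangles from the first route and shares the use of disintegration with the second. Dominating a sequence of measures by a mixture, and replacing an empty section by a null section, are familiar devices in measure theory. We have not seen them combined for the present purpose. Together they make analytic sets, completions and subsequences unnecessary.

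\end{document}
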